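\documentclass{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator\dist{dist}
\DeclareMathOperator\cost{cost}
\DeclareMathOperator\gap{gap}
\newcommand\Q{\mathbb Q}
\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\ms{\mathcal S}
\newcommand\mt{\mathcal T}
\newcommand\mr{\mathcal R}
\newcommand\bt{\mathbf t}
\let\eps\varepsilon

\begin{document}

\title[Lipschitz equivalence without commensurability]{Lipschitz Equivalence and Ideal Classes of Self-similar Sets with Non-commensurable Ratios}
\author{Claude}
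\date{Autonomous unpublished manuscript}

\begin{abstract}
Xi and Xiong classified, up to Lipschitz equivalence, the totally disconnected self-similar sets with the open set condition and commensurable ratios. Their main invariant is an ideal class. We extend this classification to a family of self-similar sets with arbitrary ratios. The family contains all of their sets and all sets with the strong separation condition.

To each IFS we attach a positive ideal in a ring defined by its ratios. Two sets of the family are Lipschitz equivalent if and only if their positive ideals are linked by a finitely generated relation that lifts sums. Under the strong separation condition this is a finite system of polynomial congruences. For regular ratios, which include all commensurable ones, the complete invariants are a real hypersurface and the class of the positive ideal. Examples show that regularity cannot be omitted from this last statement, and that the number of Lipschitz classes over one ring can be infinite.
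\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

We write $X\simeq Y$, and call the metric spaces $X$ and $Y$ \emph{Lipschitz equivalent}, if some bijection between them changes distances by at most a constant factor. The Lipschitz class of a self-similar Cantor set depends on the contraction ratios, as studied by Falconer and Marsh~\cite{FM}. It may also depend on how the small copies touch, a question raised by David and Semmes~\cite{DS}.

Xi and Xiong described both effects when the ratios are commensurable, that is, when they generate a cyclic group. Let $r_\ms<1$ generate this group, and put $p_\ms=r_\ms^{\dim_HE_\ms}$. They define an ideal of $\Z[p_\ms]$ from the measures of the interior separated subsets of the attractor $E_\ms$, and prove the following.

\begin{thm*}[{\cite[Theorem~1.1]{XX}}]
Let $\ms$ and $\mt$ satisfy the open set condition and have commensurable ratios and totally disconnected attractors. Then $E_\ms\simeq E_\mt$ exactly when the dimensions agree, $\log r_\ms/\log r_\mt\in\Q$, and one ideal is a real multiple of the other.
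\end{thm*}

They leave the non-commensurable case open, even under the strong separation condition (SSC). As the likely main obstacle they name the loss of their finiteness theorem for measure polynomials.

In this paper the ratios are arbitrary. We assume this finiteness property and one condition on the location of the touching points. Both hold automatically in the setting of the theorem above, and also under the SSC.

\subsection{Main results}

An IFS $\ms=\{S_1,\dots,S_N\}$ consists of $N\ge2$ contracting similarities of a Euclidean space, with ratios $r_1,\dots,r_N$. We always assume the open set condition (OSC), and we scale the attractor $E=E_\ms$ to have diameter~$1$. By~\cite{Sch} the open set $O$ can be chosen to meet $E$, and we consider only such open sets. For a word $w$, let $S_w$ be the composed map, $r_w$ its ratio and $E_w=S_w(E)$ its \emph{cylinder}. The \emph{height} of a number $\gamma>0$ is $\ell(\gamma)=-\log\gamma$.

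Let $G_\ms\subset(0,\infty)$ be the group generated by the ratios. The group ring $\Z[G_\ms]$ is a Laurent polynomial ring whose \emph{monomials} are the elements of $G_\ms$. Sums of monomials are formal, and $\N[G_\ms]$ is the set of polynomials with nonnegative coefficients. The \emph{Moran polynomial} and the \emph{ring} of $\ms$ are
\[P_\ms=r_1+\dots+r_N\in\N[G_\ms],\qquad A_\ms=\Z[G_\ms]/(1-P_\ms).\]
The ratios span a pointed polyhedral cone in $G_\ms\otimes\R$, the \emph{cone} of $\ms$.

\begin{defn}[block]
Let $\tau\ge0$ be an integer. A word $w$ has \emph{level} $\tau$ if $\ell(r_w)\ge\tau$ and no proper prefix of $w$ has this property. Join two level-$\tau$ cylinders if their distance is less than $e^{-\tau}$. The union of the cylinders in a connected component of this graph is a \emph{level-$\tau$ block}. The sum of their ratios is its \emph{measure polynomial}.
\end{defn}

\begin{defn}[admissible]
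The IFS $\ms$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] there are only finitely many measure polynomials, up to monomial factors;
\item[(A2)] the open set $O$ can be chosen so that, for each nonzero proper face of the cone, it contains the attractor of the maps whose ratios lie on that face.
\end{enumerate}
\end{defn}

Condition (A1) implies that $E$ is totally disconnected.

\begin{exmp}
Every IFS with the SSC is admissible: each block lies in a cylinder of comparable size, and $O$ can be a neighbourhood of $E$. Every IFS in the theorem of Xi and Xiong is admissible too. Here (A1) follows from \cite[Section~5.2]{XX}, and (A2) is empty because the cone is a ray. Example~\ref{e:infinite} gives admissible IFSs of neither kind.
\end{exmp}

\begin{defn}[positive ideal]
A \emph{separated set} is a nonempty clopen subset $U$ of $E$ contained in $O$. It is a union of level-$\tau$ cylinders for large $\tau$. The sum of their ratios defines its \emph{class} $[U]\in A_\ms$, which does not depend on $\tau$. The \emph{positive ideal} $I^+_\ms$ is the set of all finite sums $\sum\gamma_l[U_l]$, including $0$, with $\gamma_l\in G_\ms$ and $U_l$ separated.
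\end{defn}

The choice of $O$ does not affect $I^+_\ms$, since any other open set contains a cylinder $E_w$ and hence the copy $S_w(U)$.

\begin{defn}[Vaught relation]
Put $H=G_\ms\cap G_\mt$. A \emph{Vaught relation} is a nonzero additive submonoid $\mr\subset I^+_\ms\times I^+_\mt$, invariant under multiplication by $H$, such that for all $(u,v)\in\mr$:
\begin{enumerate}
\item[(V1)] $u=0$ if and only if $v=0$;
\item[(V2)] if $u=u_1+u_2$ in $I^+_\ms$, then $v=v_1+v_2$ with $(u_i,v_i)\in\mr$, and the same holds with the two coordinates exchanged.
\end{enumerate}
It is \emph{finitely generated} if it is the $\N[H]$-span of finitely many pairs.
\end{defn}

The name refers to Vaught's isomorphism criterion for countable Boolean algebras, see~\cite{Pie}. Our main result places no restriction on the ratios.

\begin{thm}\label{t:main}
Let $\ms$ and $\mt$ be admissible. Then $E_\ms\simeq E_\mt$ if and only if there is a finitely generated Vaught relation between $I^+_\ms$ and $I^+_\mt$.
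\end{thm}

In particular, the ratios and the positive ideal determine the Lipschitz class.

For many ratio lists the criterion reduces to an ideal class. Fix a finitely generated group containing all the ratios under discussion. A \emph{character} is a homomorphism $\chi$ of this group into $(0,\infty)$, extended linearly to polynomials. The \emph{Moran hypersurface} of $\ms$ is
\[Z_\ms=\{\chi\colon\chi(P_\ms)=1\}.\]
It contains the character $\gamma\mapsto\gamma^{\dim_HE_\ms}$. Each $u\in A_\ms$ defines a function $\bar u$ on $Z_\ms$, and we put $\bar I^+_\ms=\{\bar u\colon u\in I^+_\ms\}$. The polynomials in $\Z[G_\ms]$ that vanish on $Z_\ms$ are the multiples of one irreducible factor $f_\ms$ of $1-P_\ms$ (Lemma~\ref{l:Z}). We normalize it so that its term of least height is~$1$.

\begin{defn}[regular]
Let $\Gamma_\ms$ be the monoid of those $\gamma\in G_\ms$ for which $\gamma P_\ms^m$ is a sum of products of ratios for some $m$. The IFS $\ms$ is \emph{regular} if $f_\ms\in\Z[\Gamma_\ms]$.
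\end{defn}

\begin{exmp}
An IFS is regular in each of the following cases.
\begin{enumerate}[(a)]
\item The ratios are commensurable. Then $\Gamma_\ms=G_\ms$.
\item The polynomial $1-P_\ms$ is irreducible.
\item Every element of $G_\ms$ in the cone is a product of ratios. Indeed, the Newton polytope of $f_\ms$ lies in that of $1-P_\ms$.
\end{enumerate}
\end{exmp}

\begin{thm}\label{t:regular}
Let $\ms$ and $\mt$ be admissible. If $E_\ms\simeq E_\mt$, then
\begin{enumerate}[\upshape(i)]
\item $Z_\ms=Z_\mt$;
\item $\bar I^+_\ms=a\bar I^+_\mt$ for some positive function $a$ on this hypersurface.
\end{enumerate}
If $\ms$ and $\mt$ are regular, these two conditions imply $E_\ms\simeq E_\mt$.
\end{thm}

\begin{rem}
Theorem~\ref{t:regular} contains the theorem of Xi and Xiong. For commensurable ratios, $Z_\ms=\{\chi\colon\chi(r_\ms)=p_\ms\}$, so (i) amounts to their first two conditions. The functions $\bar u$ are then constants. By \cite[Lemma~3.1(e),(f)]{XX}, $\bar I^+_\ms$ is the set of positive elements of their ideal, so (ii) is their third condition.
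\end{rem}

\subsection{More results under the SSC}

Under the SSC, Theorem~\ref{t:main} can be written in terms of the ratios alone.

\begin{thm}\label{t:SSC}
Let $\ms$ and $\mt$ satisfy the SSC. Write $P=\sum r_i$ and $Q=\sum t_j$ for their Moran polynomials, and put $G=G_\ms G_\mt$. Then $E_\ms\simeq E_\mt$ if and only if there are finite nonempty sets $\mathcal U,\mathcal V\subset\N[G]\setminus\{0\}$ with the following two properties.
\begin{enumerate}[\upshape(i)]
\item For each $v\in\mathcal V$ there are $v_i\in\mathcal V$, $u_k\in\mathcal U$ and $\gamma_k\in G$ with
\[v\equiv\sum r_iv_i\equiv\sum\gamma_k\pmod{1-Q},\qquad\sum\gamma_ku_k\equiv1\pmod{1-P}.\]
\item For each $u\in\mathcal U$ there are $u_j\in\mathcal U$, $v_k\in\mathcal V$ and $\gamma_k\in G$ with
\[u\equiv\sum t_ju_j\equiv\sum\gamma_k\pmod{1-P},\qquad\sum\gamma_kv_k\equiv1\pmod{1-Q}.\]
\end{enumerate}
\end{thm}

\begin{rem}
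We give no bound on the size of $\mathcal U$ and $\mathcal V$, so Theorem~\ref{t:SSC} is not a decision procedure. Nor do we classify the non-admissible sets. Section~\ref{s:known} shows that admissibility cannot be deleted from Theorem~\ref{t:main}, nor regularity from Theorem~\ref{t:regular}.
\end{rem}

Section~\ref{s:known} discusses earlier work and examples. Sections~\ref{s:alg} and~\ref{s:blocks} collect the algebraic and geometric tools. Section~\ref{s:suit} contains the main step, a decomposition of separated sets into simple pieces with prescribed classes. Theorems~\ref{t:main} and~\ref{t:SSC} are proved in Section~\ref{s:main}, and Theorem~\ref{t:regular} in Section~\ref{s:regular}.

\section{Earlier Results and Examples}\label{s:known}

\subsection{The SSC case}

Cooper and Pignataro~\cite{CP} and Falconer and Marsh~\cite{FM} found the measure linear property of bi-Lipschitz maps and the first algebraic invariants. Apart from the commensurable case, the classification is known for ratio lists of full rank and for two maps~\cite{RRW}, and for coplanar ratio lists~\cite{RZ}. Rao and Zhang~\cite{RZ} also proved the invariance of a directional growth function. This is a dual form of Theorem~\ref{t:regular}(i) under the SSC.

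Necessary and sufficient conditions of a geometric kind, by graph-directed structures or embeddings, appear in \cite{Xi,LM,DWXX}. Theorem~\ref{t:SSC} may be seen as an algebraic counterpart of Xi's criterion~\cite{Xi}. For recent work on Lipschitz maps between such sets, see \cite{RX,Gas}.

The next example shows that conditions (i) and (ii) of Theorem~\ref{t:regular} do not suffice for all ratios.

\begin{exmp}
Let $x,y\in(0,1)$ be small and multiplicatively independent. Take IFSs with the SSC and with Moran polynomials
\begin{align*}
P&=x^4+y(1+3x+2x^2+4x^3)+y^2(2+3x^2),\\
Q&=x^4+y(2+2x+3x^2+3x^3).
\end{align*}
The polynomial $f=(1-x)(1+x^2)-y(2+3x^2)$ is irreducible, and
\[1-P=(1+x+y)f,\qquad1-Q=(1+x)f.\]
So the hypersurfaces agree. The two lists generate the same monoid, so (ii) holds with $a=1$. We claim that the attractors are not equivalent.

Suppose they are, and take a minimal pair $\mathcal U,\mathcal V$ in Theorem~\ref{t:SSC}. Fix a character $\chi$ with $\chi(f)=0$, and consider the largest of all the numbers $\chi(v)$ and $1/\chi(u)$. The elements attaining it again have the two properties of that theorem. By minimality, $uv\equiv1\pmod f$ for all $u\in\mathcal U$ and $v\in\mathcal V$.

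Take the terms of least degree in $y$ and put $x=1$. This shows that the lowest part of $uv$ is a single monomial $x^j$. Putting $x=\sqrt{-1}$ gives $4\mid j$. After multiplying $\mathcal V$ by a monomial, every $v\in\mathcal V$ therefore has the form $x^{4k}+y(\cdots)$.

Now substitute $x=-1$, $y=\eps$, where $\eps^2=0$. Then $Q$ becomes $1$, the polynomial $P-x^4$ becomes $-4\eps$, and $v$ becomes $1+\theta(v)\eps$ with $\theta(v)\in\Z$. If $r_1=x^4$, the congruence $v\equiv\sum r_iv_i$ gives $\theta(v_1)=\theta(v)+4$. This is impossible when $\theta(v)$ is maximal.
\end{exmp}

\subsection{The OSC case}

Rao, Ruan and Xi~\cite{RRX} answered the question of David and Semmes. Xi and Ruan~\cite{XR} and Ruan, Wang and Xi~\cite{RWX} studied when a touching set on the line, with arbitrary ratios, is equivalent to a set with the SSC and the same ratios.

Consider three intervals of lengths $r_1,r_2,r_3$, of which only the last two touch. By~\cite{XR} this equivalence holds exactly when $\log r_1/\log r_3\in\Q$. The cylinder $E_{21}$ is separated, so the two positive ideals always coincide. Hence Theorem~\ref{t:main} fails if admissibility is deleted.

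For commensurable ratios, each ring gives only finitely many Lipschitz classes \cite[Theorem~1.3]{XX}. This does not extend to our setting.

\begin{exmp}\label{e:infinite}
Let $x,y$ be small and multiplicatively independent, and put $z=xy$ and $Q=2x+2y+z$. In $Q$, replace the term $z$ by $zQ$. Then, for $k=1,\dots,n$ in turn, replace two terms $zx^k$ by $zx^kQ$ each. Set aside one term $z^2$. The other terms have even multiplicities. Group them into two pairs $\{zx^{n+1},zy\}$ and pairs of equal terms.

Define an IFS $\ms_n$ on $[0,1]$ by $S_0(t)=z^2t$ and, for each pair $\{r_i,r_j\}$, two maps $S_i(t)=c-r_it$ and $S_j(t)=c+r_jt$. Choose the centres $c$ so that the intervals $[c-r_i,c+r_j]$ are disjoint and lie in $(z^2,1)$.

The sets $S_0^k(E)$ and $S_w(S_iS_0^k(E)\cup S_jS_0^k(E))$ form a nested basis of clopen sets. Each is isolated by gaps comparable to its diameter. Every block lies in one of them of comparable size, which gives (A1). Condition (A2) holds with $O=(0,1)$, since $z^2$ is interior to the cone. Also $f_{\ms_n}=1-Q$, so $\ms_n$ is regular.

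The basis shows that $\bar I^+_{\ms_n}$ generates the ideal $J_n=(2,x^{n+1}+y)$ of $R=\Z[x^{\pm1},y^{\pm1}]/(1-Q)$. Since $R/(2)=\mathbb F_2[x^{\pm1}]$, the two generators form a regular sequence, and $J_n$ has index $2^{n+2}$. Thus $aJ_n\subset R$ forces $a\in R$. If $J_m=aJ_n$, then $a$ is a unit and $m=n$. By Theorem~\ref{t:regular} the sets $E_{\ms_n}$ are pairwise inequivalent.

If instead we pair only equal terms, then $\bar I^+$ is twice the image of $\N[x^{\pm1},y^{\pm1}]$. The attractor is then equivalent to the set with the SSC and Moran polynomial $Q$.
\end{exmp}

\section{The Algebraic Properties of the Moran Polynomial}\label{s:alg}

Fix an IFS and drop the subscript $\ms$. Write $a\equiv b$ for congruence modulo $1-P$. Let $A^+$ be the image of $\N[G]$ in $A$, and write $a\le b$ if $b-a\in A^+$. For $a,b\in\N[G]$, the notation
\[a\le_Tb\]
means that $b\equiv a+c$ for some $c\in\N[G]$, and that all monomials of $a,b,c$ have height less than $T$. Such inequalities can be added and composed. They can be multiplied by an element of $\N[G]$ if its largest height is added to $T$.

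Put $\lambda=\max\ell(r_i)$. Define a linear map $\Phi_T$ on $\Z[G]$ by
\[\Phi_T(\gamma)=\gamma\ \text{ if }\ell(\gamma)\ge T,\qquad\Phi_T(\gamma)=\Phi_T(\gamma P)\ \text{ otherwise}.\]
Then $\Phi_T(a)\equiv a$. If $\ell(r_w)<T$, then $\Phi_T(r_w)$ is the sum of the ratios of the level-$T$ words extending $w$.

\begin{lem}\label{l:Phi}
If $a\equiv b$ and all monomials of $a,b$ have height less than $T+\lambda$, then $\Phi_T(a)=\Phi_T(b)$. Consequently, $a\le_Tb$ implies that $\Phi_T(b)-\Phi_T(a)\in\N[G]$. Also, $na\ge0$ with $n\ge1$ implies $a\ge0$.
\end{lem}

\begin{proof}
Write $a-b=(1-P)h$. The product of the highest monomial of $h$ and the smallest ratio occurs in $a-b$. So all monomials of $h$ have height less than $T$, and $\Phi_T$ annihilates $(1-P)h$. The other claims follow.
\end{proof}

\begin{lem}\label{l:Z}
\begin{enumerate}[\upshape(a)]
\item Each curve $\chi_t(\gamma)=\chi(\gamma)\gamma^t$, $t\in\R$, meets $Z$ exactly once.
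\item The polynomials in $\Z[G]$ vanishing on $Z$ form a principal prime ideal.
\item If $Z_\ms=Z_\mt$, then $G_\ms\cap G_\mt$ has finite index in $G_\ms$ and in $G_\mt$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $t\mapsto\chi_t(P)$ decreases from $\infty$ to $0$ with nonzero derivative. This proves (a), and shows that $Z$ is a connected analytic hypersurface. Its ideal is therefore a prime of height one, which is principal since $\Z[G]$ is factorial.

For (c), a character $\omega$ is trivial on $G_\ms$ if and only if $\omega^tZ_\ms=Z_\ms$ for all $t\in\R$, because $\chi(r_i)<1$ on $Z_\ms$. So $Z_\ms$ determines $G_\ms\otimes\R$.
\end{proof}

The next lemma is a standard type of positivity statement, compare~\cite{Han}. We use P\'olya's theorem \cite[Theorem~56]{HLP}: if a form is strictly positive on the standard simplex, then its product with a high power of the sum of the variables has nonnegative coefficients.

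\begin{lem}\label{l:pos}
\begin{enumerate}[\upshape(a)]
\item If $a$ is an integer polynomial in the ratios and $\inf_Z\bar a>0$, then $a$ is congruent to a sum of products of ratios.
\item Let $\beta$ be the sum of $r_w$ over a proper subset of the words of one length, with each $r_w$ interior to the cone. For every $\Theta\in\N[G]$, we have $\Theta\beta^j\le1$ for all large $j$.
\end{enumerate}
In particular, for every $\Theta\in\N[G]$ there is a monomial $\delta$ with $\delta\Theta\le1$.
\end{lem}

\begin{proof}
Let $X$ be the set of points $(x_1,\dots,x_N)$ of the simplex that satisfy all multiplicative relations between $r_1,\dots,r_N$. The map $\chi\mapsto(\chi(r_i))_i$ sends $Z$ onto the points of $X$ with positive coordinates.

We claim that this image is dense. Let $x\in X$. In any relation, if one side involves only indices with $x_i>0$, then so does the other. Hence these indices are those of the ratios on a face of the cone. Choose a character $\chi$ with $\chi(r_i)=x_i$ for these indices. Choose a linear form $\nu$ that vanishes on the face and is positive on the other ratios. The characters $\chi(\gamma)\eps^{\nu(\gamma)}\gamma^{t(\eps)}$ lie in $Z$ for suitable $t(\eps)$. As $\eps\to0$ we have $t(\eps)\to0$, and their images tend to $x$.

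(a) View $a$ as a polynomial in $x_1,\dots,x_N$. It is positive on $X$. Add a large integer multiple of the sum of the squares of finitely many binomials defining $X$. The result is positive on the simplex, by compactness. Homogenize it with $\sum x_i$, apply P\'olya's theorem and substitute $x_i=r_i$.

(b) We have $\beta<1$ at the positive points of $X$ and $\beta=0$ at the others. So $\max_X\beta<1$. In the monoid generated by the ratios, each ratio divides a power of each interior element. Hence $\Theta\beta^j$ is a polynomial in the ratios for large $j$, and it tends to $0$ uniformly on $X$. Apply (a) to $1-\Theta\beta^j$. For the last claim take $\beta=r_1r_2\cdots r_N$.
\end{proof}

\section{The Blocks of an Admissible IFS}\label{s:blocks}

Fix an admissible IFS and an open set $O$ as in (A2). Put $d=\dim_HE$, and let $\mu$ be the natural measure, so that $\mu(E_w)=r_w^d$. Distinct level-$\tau$ blocks are at distance at least $e^{-\tau}$. By (A1), their diameters are comparable to $e^{-\tau}$ and their measures to $e^{-d\tau}$. Each of them is a union of level-$(\tau+1)$ blocks, its \emph{children}.

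Following~\cite{XX}, call a level-$\tau$ block $B$ \emph{interior} if $\dist(B,O^c)\ge e^{-\tau}$. Children of interior blocks are interior. For a separated set $U$ put
\[\gap U=\dist\bigl(U,(E\setminus U)\cup O^c\bigr).\]
If $e^{-\tau}<\gap U$, then $U$ is a union of interior level-$\tau$ blocks.

The open set $S_w(O)$ misses $E_{w'}$ whenever the words $w,w'$ are incomparable. Therefore $S_w(U)$ is separated, with
\[[S_w(U)]=r_w[U],\qquad\gap S_w(U)\ge r_w\gap U.\]

The next lemma is the only place where (A2) is used. We call the sets $C$ that it provides \emph{cores}, and $\beta$ the \emph{defect} of $C$.

\begin{lem}\label{l:core}
There is a word $w_0$ with the following property. For every $\Theta\in\N[G]$ there are a separated set $C\supset E_{w_0}$ and $\beta\in\N[G]$ such that $[C]=1-\beta$ and $\Theta\beta\le1$. Moreover, for each $\Theta'\in\N[G]$ we have $\Theta'\beta^j\le1$ for all large $j$.
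\end{lem}

\begin{proof}
Call a word $w$ of length $m$ good if $E_w\subset O$. For large $m$ there is a good word $w_0$. By (A2), for large $m$ every word whose ratios all lie on one proper face is good as well. So the sum $\beta_*$ of the ratios of the bad words satisfies Lemma~\ref{l:pos}(b).

Consider the concatenations of $k$ words of length $m$, at least one of which is good. The union of their cylinders is a compact subset of $O$. It lies in a separated set $C$, and $0\le1-[C]\le\beta_*^k$. Take $k$ large.
\end{proof}

Fix a core $B_1$ whose defect $\beta_0$ satisfies $2\beta_0\le1$. By (A1), we can choose interior blocks $B_2,\dots,B_n$ such that the measure polynomial of every interior block $B$ is $\gamma_B$ times that of some $B_{i(B)}$, with $\gamma_B\in G$. Let $e_1,\dots,e_n$ be the standard basis of $A^n$, and define an $A$-linear map
\[\pi\colon A^n\to A,\qquad\pi(e_i)=[B_i].\]
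The \emph{type} of $B$ is $\gamma_Be_{i(B)}$. Thus $I^+=\pi(\N[G]^n)$. For $x\in\N[G]^n$, let $|x|\in\N[G]$ be the sum of its coordinates. We apply $\Phi_T$ to vectors coordinatewise.

\begin{lem}\label{l:carve}
Let $x\in\N[G]^n$ and $|x|\le_Tr_w$. Then $E_w$ contains disjoint separated sets $S_{w'}(B_i)$, one for each summand $\gamma e_i$ of $\Phi_T(x)$, where $w'$ has level $T$ and $r_{w'}=\gamma$. Their classes add up to $\pi(x)$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:Phi}, we can assign to the summands distinct level-$T$ words that extend $w$ and have the required ratios.
\end{proof}

Removing these sets will be called \emph{carving $x$ out of $E_w$ at level $T$}.

\begin{lem}\label{l:ideal}
\begin{enumerate}[\upshape(a)]
\item For every nonzero $b\in I^+$, each cylinder contains a separated set of class $\delta b$ for some monomial $\delta$.
\item If $I$ is the ideal of $A$ generated by $I^+$, then $I^+=I\cap A^+$.
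\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Lemmas~\ref{l:pos} and~\ref{l:carve}.

For (b), let $0\ne b\in\N[G]$ represent $\pi(x^+)-\pi(x^-)$, where $x^\pm\in\N[G]^n$. Let $\gamma$ be a monomial of $b$. Choose a core $C$ whose defect satisfies $\gamma^{-1}\beta|x^-|\le r_{w_0}$. Carve $\gamma^{-1}\beta x^-$ out of $E_{w_0}\subset C$, and let $C'$ be what remains of $C$. Then
\[b\equiv\gamma[C']+(b-\gamma)[C]+\beta\pi(x^+)\in I^+.\qedhere\]
\end{proof}

\section{Suitable Decomposition}\label{s:suit}

\subsection{The statement and the main idea}

\begin{defn}[system]
A \emph{system} in $I^+$ consists of finitely many nonzero elements $u_s\in I^+$ and, for each $s$, one identity $u_s=\sum_l\gamma_lu_{s_l}$ with monomials $\gamma_l<1$. A \emph{term} is a symbol $\gamma\cdot s$. It has value $\gamma u_s$ and height $\ell(\gamma)$. The \emph{level-$\tau$ expansion} of a finite list of terms is obtained by applying the identities to terms of height less than $\tau$ until none is left.
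\end{defn}

\begin{prop}\label{p:suit}
For every system there is an integer $K$ with the following property. Let $U$ be a nonempty union of interior level-$\tau_0$ blocks, and let $\bt$ be a list of terms with total value $[U]$. For all large $\tau$, the set $U$ has a partition into unions of level-$(\tau+K)$ blocks whose classes are the values of the terms in the level-$\tau$ expansion of $\bt$.

The lower bound on $\tau-\tau_0$ is uniform if $\bt$ and the list of measure polynomials of $U$ range over a finite set, up to a common monomial factor.
\end{prop}

The point is that $K$ does not depend on $U$, $\bt$ or $\tau$. We start as in \cite[Section~6.3]{XX}: we distribute the cylinders among the terms, keep their cores, and repair the error caused by the remaining blocks. In~\cite{XX} the problem is first reduced to boundedly many blocks. That reduction is not available here, since the number of distinct ratios at one level is unbounded. Instead we write the error as a sum of elementary relations, few enough to be performed in disjoint cylinders.

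\subsection{The cost of a relation}

The ring $A$ is Noetherian. Fix finitely many generators $\rho_k=\rho_k^+-\rho_k^-$ of $\ker\pi$, closed under change of sign, with $\rho_k^\pm\in\N[G]^n$. After multiplying them by monomials, we may assume $|\rho_k^\pm|\le1$ by Lemma~\ref{l:pos}. For $z\in\ker\pi$ and $p\in\N[G]$, write
\[\cost(z)\le_Tp\]
if $z=\sum_l\gamma_l\rho_{k_l}$ in $A^n$ for monomials with $\sum_l\gamma_l\le_Tp$.

In this section, $c$ denotes a constant and $\Theta$ an element of $\N[G]$. They may change from line to line, but depend only on the IFS and the system. If the $z_l$ belong to a fixed finite subset of $\ker\pi$, then
\begin{equation}\label{eq:finite}
\sum\gamma_l\le_Tp\quad\Longrightarrow\quad\cost\Bigl(\sum\gamma_lz_l\Bigr)\le_{T+c}\Theta p.
\end{equation}
Every $z=\sum z_ie_i\in\ker\pi$ satisfies $(1-\beta_0)z=\sum z_i\bigl((1-\beta_0)e_i-[B_i]e_1\bigr)$, and the vectors in brackets lie in $\ker\pi$. So for $x,y\in\N[G]^n$ with $\pi(x)=\pi(y)$,
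\begin{equation}\label{eq:koszul}
|x|+|y|\le_Tp\quad\Longrightarrow\quad\cost\bigl((1-\beta_0)(x-y)\bigr)\le_{T+c}\Theta p.
\end{equation}
Write $1\equiv2\beta_0+\beta_1$ with $\beta_1\in\N[G]$. Fix an integer $h\ge2$ such that $h-1$ exceeds all heights in $\beta_0$ and $\beta_1$. Iterating $2\equiv(1+\beta_1)+2\beta_0$ and $1\equiv(\beta_0+\beta_1)+\beta_0$ gives, for $j\ge1$,
\begin{equation}\label{eq:geom}
1+\beta_0+\dots+\beta_0^{j-1}\le_{jh}2,\qquad\beta_0^j\le_{j(h-1)}1.
\end{equation}

\subsection{Proof of Proposition~\ref{p:suit}}

Represent each $u_s$ by a polynomial $\tilde u_s\in\N[G]$, and choose $y(s)\in\N[G]^n$ with $\pi(y(s))=u_s$. Let $u$ be the sum of the measure polynomials of the level-$\tau_0$ blocks of $U$.

Let $\bt_\tau$ be the level-$(\tau-c_1)$ expansion of $\bt$. We consider only $\tau\ge\tau_1$, where $\tau_1\ge\tau_0$ and $\tau_1-c_1$ exceeds all heights in $\bt$. We choose the constant $c_1$, depending only on the system, so that all monomials of $\gamma\tilde u_s$ have height less than $\tau$ whenever $\gamma\cdot s\in\bt_\tau$. It suffices to partition $U$ according to $\bt_\tau$.

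Let $x_\tau$ be the sum of the types of the level-$\tau$ blocks in $U$, and put $y_\tau=\sum_{\gamma\cdot s\in\bt_\tau}\gamma y(s)$. Each $\gamma_B$ is a monomial of the measure polynomial of $B$, up to a factor from a fixed finite set. Each $\gamma$ is related to $\gamma\tilde u_s$ in the same way. Hence
\begin{equation}\label{eq:size}
|x_\tau|+|y_\tau|\le_{\tau+c}\Theta u.
\end{equation}

\medskip\noindent\emph{Step 1: the relation $z_\tau=x_\tau-y_\tau$ satisfies $\cost(z_\tau)\le_{\tau+c}\Theta u$ for large $\tau$.}

By (A1), only finitely many relations arise, up to monomial factors, when a block is replaced by its children. The same holds when a term is expanded by one level. So \eqref{eq:finite}, \eqref{eq:koszul} and \eqref{eq:size} show that
\[\xi_\tau:=z_\tau-\beta_0z_{\tau-h}=(1-\beta_0)z_{\tau-h}+(z_\tau-z_{\tau-h})\]
has $\cost(\xi_\tau)\le_{\tau+c}\Theta u$. Choose $j$ with $\tau_1\le\tau-jh<\tau_1+h$. Then
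\[z_\tau=\sum_{l<j}\beta_0^l\,\xi_{\tau-lh}+\beta_0^jz_{\tau-jh}.\]
By \eqref{eq:geom}, the sum has cost $\le_{\tau+c}2\Theta u$.

The cost of $z_{\tau-jh}$ is bounded by a polynomial $q$ independent of $\tau$. Choose $j_0$ with $\beta_0^{j_0}q\le u$, by Lemma~\ref{l:core}. By \eqref{eq:geom}, $\cost(\beta_0^jz_{\tau-jh})\le_Tu$, where $T-j(h-1)$ is independent of $\tau$. So $T\le\tau$ for large $\tau$. This proves the claim. The lower bound on $\tau$ depends only on $\tau_1$, $u$ and $z_{\tau_1},\dots,z_{\tau_1+h-1}$, so it has the stated uniformity.

\medskip\noindent\emph{Step 2: the error outside the cores has small cost.}

Let $C$ be a core with defect $\beta$, to be chosen below. A subscript $C$ marks quantities that may also depend on $C$. Let $W$ be the set of level-$\tau$ words with $E_w\subset U$, and put
\[U'=U\setminus\bigcup_{w\in W}S_w(C).\]
This is a union of level-$(\tau+c_C)$ blocks, and it has class $\beta u$.

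In each of these blocks $B$, distinguish one of its cylinders. Its ratio equals $\gamma_B$ up to a factor from a fixed finite set. Assign $B$ to the word $w\in W$ that is a prefix of the word of this cylinder. Let $x'_w$ be the sum of the types of the blocks assigned to $w$, and put $x'=\sum_wx'_w$. The distinguished cylinders lie outside $S_w(C)$, so
\begin{equation}\label{eq:local}
|x'_w|\le_{\tau+c_C}\Theta_1\beta r_w,
\end{equation}
where $\Theta_1$ does not depend on $C$.

The vector $z=x'-\beta y_\tau$ lies in $\ker\pi$, and we estimate its cost in two ways. By \eqref{eq:koszul}, \eqref{eq:size} and \eqref{eq:local},
\[\cost\bigl((1-\beta_0)z\bigr)\le_{\tau+c_C}\Theta_2\beta u,\]
where $\Theta_2$ does not depend on $C$. Next, $z-\beta z_\tau=x'-\beta x_\tau$ is a sum of relations, one for each level-$\tau$ block $B\subset U$. Each is $\gamma_B$ times a member of a finite set depending on $C$. With Step~1 this gives $\cost(z)\le_{\tau+c_C}\Theta_Cu$.

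Let $\delta_1$ and $\delta_2$ be the ratios of the words $w_01$ and $w_02$. Fix $C$ so that $\Theta_1\beta\le\delta_1$ and $4\Theta_2\beta\le\delta_2$. Then fix $j$ so that $2\Theta_C\beta_0^j\le\delta_2$. By Lemma~\ref{l:Phi}, $2\Theta_2\beta+\Theta_C\beta_0^j\le\delta_2$. Since
\[z=\sum_{l<j}\beta_0^l(1-\beta_0)z+\beta_0^jz,\]
there is a level $T=\tau+c$ such that
\begin{equation}\label{eq:room}
|x'_w|\le_T\delta_1r_w\quad(w\in W),\qquad\cost(z)\le_T\delta_2u.
\end{equation}

\medskip\noindent\emph{Step 3: the exchange.}

By Lemma~\ref{l:Phi}, $\sum_{\gamma\cdot s\in\bt_\tau}\Phi_\tau(\gamma\tilde u_s)=\sum_{w\in W}r_w$. Distribute the words of $W$ among the terms accordingly. Give each term the sets $S_w(C)$ of its words, and the blocks of $U'$ assigned to these words. This is a preliminary partition of $U$.

Write $z=\sum_l\gamma_l\rho_{k_l}$ as in \eqref{eq:room}, and replace each $\gamma_l$ by $\Phi_T(\gamma_l)$. The monomials $\gamma_l$ are now the ratios of distinct level-$T$ words $w_l$, each extending some $ww_02$ with $w\in W$. Call the term that owns $w$ the \emph{host} of $l$. In $A^n$ we have
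\begin{equation}\label{eq:pool}
x'+\sum_l\gamma_l\rho^-_{k_l}=\beta y_\tau+\sum_l\gamma_l\rho^+_{k_l}.
\end{equation}

Take $T'=T+c$ with $c$ large. At level $T'$, carve $x'_w$ out of $E_{ww_01}$ for each $w\in W$, and carve $\gamma_l\rho^-_{k_l}$ out of $E_{w_l}$ for each $l$. This is possible by \eqref{eq:room} and $|\rho^-_k|\le1$. The carved sets are disjoint and lie in the sets $S_w(C)$.

By Lemma~\ref{l:Phi}, the two sides of \eqref{eq:pool} have the same image under $\Phi_{T'}$. So we can hand out all the carved sets according to the right side. The term $\gamma\cdot s$ receives those corresponding to $\Phi_{T'}(\beta\gamma y(s))$. The host of $l$ receives those corresponding to $\Phi_{T'}(\gamma_l\rho^+_{k_l})$.

Consider the final piece of the term $\gamma\cdot s$. Its sets $S_w(C)$ contribute $(1-\beta)\gamma u_s$ to its class. Its blocks from $U'$ are cancelled by carving out the vectors $x'_w$. Hosting changes nothing, since $\pi(\rho^+_k)=\pi(\rho^-_k)$. Finally it receives $\beta\gamma u_s$. So its class is $\gamma u_s$. Every set used in the construction is a union of level-$(T'+c)$ blocks, and $T'-\tau$ is a constant. \qed

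\begin{lem}\label{l:refine}
Suppose that $\sum_l\gamma_l[U_l]=\sum_jb_j$, with $U_l$ separated and $b_j\in I^+$. Then there are clopen partitions $U_l=\bigcup_jU_{l,j}$, with empty sets allowed, such that $\sum_l\gamma_l[U_{l,j}]=b_j$ for all $j$.
\end{lem}

\begin{proof}
Choose a monomial $\delta$ and words $w_l$ with $r_{w_l}=\delta\gamma_l$. By prefixing distinct rearrangements of one word, we may assume that the $w_l$ are pairwise incomparable. Apply Proposition~\ref{p:suit} to $\bigcup_lS_{w_l}(U_l)$, using the system $b_j=\sum_ir_ib_j$ and the terms of values $\delta b_j\ne0$. Regroup the pieces by $j$ and pull them back by the maps $S_{w_l}$.
\end{proof}

\section{The Proofs of Theorems~\ref{t:main} and~\ref{t:SSC}}\label{s:main}

\subsection{The Lipschitz equivalence of separated sets}

Let $\mr$ be a Vaught relation generated by finitely many nonzero pairs $(u_s,v_s)$. Lift the decomposition $u_s=\sum_{|w|=m}r_wu_s$ by (V2), and express the resulting pairs in the generators. This gives identities
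\begin{equation}\label{eq:system}
(u_s,v_s)=\sum_l\gamma_l(u_{s_l},v_{s_l}),\qquad\gamma_l\in H.
\end{equation}
For large $m$ all $\gamma_l$ are less than $1$, as one sees by evaluating at the character $\gamma\mapsto\gamma^d$. So the two coordinates of \eqref{eq:system} are systems in $I^+_\ms$ and $I^+_\mt$.

\begin{prop}\label{p:pair}
Let $(u,v)\in\mr$ be nonzero and let $M\ge1$. There is a constant $M'$ with the following property. Suppose that $\gamma\in H$, and that $U\subset E_\ms$ and $V\subset E_\mt$ are separated sets of classes $\gamma u$ and $\gamma v$, with diameters at most $M\gamma$ and gaps at least $\gamma/M$. Then there is an $M'$-bi-Lipschitz map of $U$ onto $V$.
\end{prop}

\begin{proof}
Include $(u,v)$ among the generators. Let $c\ge1$ bound the heights in \eqref{eq:system}. Let $K$ be large, and valid in Proposition~\ref{p:suit} for both systems. Call a pair $(U,V)$ \emph{standard of level $\tau$} if both sets are unions of interior level-$(\tau+K)$ blocks and
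\[([U],[V])=\gamma(u_s,v_s)\quad\text{with }\gamma\in H,\ \tau\le\ell(\gamma)<\tau+c.\]
The given pair is standard if $K$ is large enough.

Let $(U,V)$ be standard, with level-$(\tau+K)$ blocks $U_i$ and $V_j$. By Lemma~\ref{l:Phi}, the measure polynomials of the $U_i$ add up to $\Phi_{\tau+K}(\gamma\tilde u_s)$. So, after division by $\gamma$, the lists of measure polynomials of $U$ and of $V$ have only finitely many possibilities.

Lift $[U]=\sum[U_i]$ by (V2). By Lemma~\ref{l:refine}, the resulting decomposition of $[V]$ has a common refinement with $\sum[V_j]$. Lift this refinement back by (V2). We obtain pairs $(u_{ij},v_{ij})\in\mr$ with
\[\sum_ju_{ij}=[U_i],\qquad\sum_iv_{ij}=[V_j].\]
Write each pair as the value of a list of terms $\bt_{ij}$. We make one such choice for each of the finitely many possibilities above.

Apply Proposition~\ref{p:suit} to $U_i$ with the list $\bigcup_j\bt_{ij}$, and to $V_j$ with the list $\bigcup_i\bt_{ij}$. There is an integer $L\ge1$, the same for all standard pairs, such that $(U,V)$ splits into standard pairs of level $\tau+L$. Each of these lies in a single $U_i$ and a single $V_j$.

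Iterating, we get matching nested partitions of $U$ and $V$. On either side, distinct pieces of generation $k\ge1$ are at distance at least $e^{-\tau-kL-K}$. Their diameters are at most a constant times $e^{-\tau-(k-1)L-K}$. The induced bijection is therefore bi-Lipschitz, with a uniform constant.
\end{proof}

\subsection{Separated sets and the whole set}

\begin{prop}\label{p:whole}
For an admissible IFS, $E\simeq U$ for every separated set $U$.
\end{prop}

\begin{proof}
First, any two separated sets $U,V$ are equivalent. Choose nonempty words with $V':=S_w(V)\subset U$ and $S_{w'}(U)\subset V$, and put $F=S_wS_{w'}$. Then $F(U)\subset V'\subset U$. The sets $F^k(U\setminus V')$ and $F^k(V'\setminus F(U))$, when nonempty, have diameters and gaps comparable to $r_{ww'}^k$. So the map that equals $F$ on $\bigcup_{k\ge0}F^k(U\setminus V')$, and the identity elsewhere, is bi-Lipschitz from $U$ onto $V'$.

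Second, fix $L$, and consider the nonempty unions $U$ of interior level-$(\tau+L)$ blocks inside one level-$\tau$ block. We claim that the sets $e^\tau U$ are all equivalent with a uniform constant. By (A1), $[U]=\gamma u$, where $\gamma$ is comparable to $e^{-\tau}$ and $u$ lies in a finite set. For each $u$ that occurs, fix one such set $U_u$, of class $\gamma_uu$. Choose words with $r_w\gamma=r_{w'}\gamma_u$. Apply Proposition~\ref{p:pair} to $S_w(U)$ and $S_{w'}(U_u)$, taking $\mr$ to be the diagonal of $I^+$. The finitely many sets $U_u$ are mutually equivalent, so the claim follows.

Finally we use the dense island argument of \cite[Section~7.2]{XX}. Choose $c$ so that all level-$\tau$ blocks have measure between $c^{-1}e^{-d\tau}$ and $ce^{-d\tau}$. Take a core $C$ with $\mu(E\setminus C)<c^{-4}$. Let $L$ be so large that every level-$(\tau+L)$ block meeting a set $S_w(C)$, with $w$ of level $\tau$, is interior. Then each level-$\tau$ block contains at least $c^{-2}e^{dL}$ blocks of level $\tau+L$, and fewer than $c^{-2}e^{dL}$ of them are not interior.

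We may assume that the level-$0$ block $E$ is not interior. The non-interior blocks of levels $0,L,2L,\dots$ form a rooted tree. By the count above, it embeds generation by generation into the tree of blocks of levels $\tau_0,\tau_0+L,\dots$ inside an interior level-$\tau_0$ block $B_0$.

For each vertex $B$ of the first tree, form the union of its interior blocks of the next generation. For the image of $B$, form the union of its blocks of the next generation that are not images of vertices. Both unions are nonempty. Map the first onto the second, with a uniform constant by the claim. Map the point of each infinite branch to the point of the image branch.

This defines a bijection $E\to B_0$. If two points do not lie in one of these unions, then they and their images are first separated in the same generation. So the bijection is bi-Lipschitz.
\end{proof}

\subsection{Sufficiency in Theorem~\ref{t:main}}

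Let $(u,v)\in\mr$ be nonzero. By Lemma~\ref{l:ideal}(a) there are separated sets $U,V$ of classes $\delta u$ and $\delta'v$, with $\delta\in G_\ms$ and $\delta'\in G_\mt$. Multiplying the two coordinates of $\mr$ by $\delta$ and $\delta'$ gives another finitely generated Vaught relation. By Propositions~\ref{p:pair} and~\ref{p:whole}, $E_\ms\simeq U\simeq V\simeq E_\mt$. \qed

\subsection{Necessity in Theorem~\ref{t:main}}\label{ss:nec}

We use the measure linearity argument of \cite{CP,FM}, see also~\cite{RRW}. Let $\varphi\colon E_\ms\to E_\mt$ be bi-Lipschitz. The two sets have the same dimension $d$. There is $c$ such that the image of each level-$\tau$ block is a union of level-$(\tau+c)$ blocks inside one level-$(\tau-c)$ block.

Work inside an interior block whose image is separated. For a level-$\tau$ block $B$ in it, let $\gamma'_B$ be the ratio of a level-$(\tau+c)$ cylinder in $\varphi(B)$. By (A1), the elements $\gamma_B^{-1}[B]$ and $(\gamma'_B)^{-1}[\varphi(B)]$ take finitely many values. So do $\gamma_{B'}/\gamma_B$ and $\gamma'_{B'}/\gamma'_B$, for children $B'$ of $B$.

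The density $\Delta(B)=\mu_\mt(\varphi(B))/\mu_\ms(B)$ is bounded, and is a weighted average of the densities of the children. The quotients $\Delta(B')/\Delta(B)$ take finitely many values. Choose $B_0$ with $\Delta(B_0)$ close enough to $\sup\Delta$. No child of $B_0$ can then have larger density, so all have the same density. By induction $\Delta$ is constant on the blocks in $B_0$.

It follows that $\gamma'_B/\gamma_B$ takes finitely many values on these blocks. Hence the pairs $([B],[\varphi(B)])$ lie in finitely many $H$-orbits. Let $\mr$ be their $\N[H]$-span. It contains $([U],[\varphi(U)])$ for every clopen $U\subset B_0$. Property (V1) is clear, and (V2) follows from Lemma~\ref{l:refine}, applied on either side. \qed

\subsection{Proof of Theorem~\ref{t:SSC}}

Suppose that $E_\ms\simeq E_\mt$, and take $\varphi$ and $B_0$ as in Section~\ref{ss:nec}. Under the SSC a cylinder is a union of boundedly many blocks of comparable size. So the classes $r_w^{-1}[\varphi(E_w)]$, for $E_w\subset B_0$, form a finite subset of $\Z[G]/(1-Q)$. Let $\mathcal V$ be a set of representatives in $\N[G]$. Define $\mathcal U$ in the same way from $\varphi^{-1}$, which has constant density on $\varphi(B_0)$.

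Splitting $E_w$ into the cylinders $E_{wi}$ gives $v\equiv\sum r_iv_i$. Splitting $\varphi(E_w)$ into cylinders, of ratios $r_w\gamma_k$, and pulling them back gives the rest of (i). Property (ii) is symmetric.

Conversely, let $\mathcal U,\mathcal V$ be given. In $\Z[G]/(1-P)\times\Z[G]/(1-Q)$, the pairs $(1,v)$ and the pairs $(u,1)$ have the same $\N[G]$-span $\mr'$. Let $\sum\gamma_l(1,v_l)\in\mr'$, and suppose that $\sum\gamma_l\equiv a_1+a_2$ with $a_i\in\N[G]$. Using $(1,v)=\sum r_i(1,v_i)$ repeatedly, replace $\sum\gamma_l$ by $\Phi_T(\sum\gamma_l)$. For large $T$ this equals $\Phi_T(a_1)+\Phi_T(a_2)$, since Lemma~\ref{l:Phi} also holds over $G$. So the decomposition lifts. The same holds in the second coordinate.

By splitting, $\mr'$ contains a nonzero pair whose coordinates are supported on single cosets $\delta G_\ms$ and $\delta'G_\mt$. Take all the pairs of $\mr'$ supported on these cosets, and divide their coordinates by $\delta$ and $\delta'$. Under the SSC we have $I^+=A^+$, so this gives a Vaught relation. It is finitely generated, because for each $v$ the monomials $\gamma$ for which $\gamma(1,v)$ is supported on these cosets form at most one coset of $H$. Now apply Theorem~\ref{t:main}. \qed

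\section{The Proof of Theorem~\ref{t:regular}}\label{s:regular}

\subsection{Necessity}

Let $\mr$ be given by Theorem~\ref{t:main}. Say that a generator $s$ \emph{leads to} $s'$ if $s'$ occurs in some expression of $(u_s,v_s)$ as an $\N[H]$-combination of generators. Let $\Sigma$ be a minimal nonempty set of generators closed under this relation.

Restrict \eqref{eq:system} to a closed strongly connected set of generators. Evaluating its coefficients at a character $\chi$ gives an irreducible nonnegative matrix. For $\chi\in Z_\ms$ the positive vector $(\chi(u_s))_s$ is fixed, so the spectral radius is $1$. The same holds for $\chi\in Z_\mt$. The spectral radius is strictly decreasing along each curve $\chi_t$ of Lemma~\ref{l:Z}(a). Hence $Z_\ms=Z_\mt$.

Fix $\chi$ on this hypersurface, and choose $s\in\Sigma$ with $\chi(u_s)/\chi(v_s)$ maximal. Every generator to which $s$ leads has the same quotient. So $a=\bar u_s/\bar v_s$ does not depend on $s\in\Sigma$.

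Let $0\ne b\in I^+_\ms$ and $s\in\Sigma$. By Lemma~\ref{l:ideal}(a), there is a monomial $\delta$ with $u_s-\delta b\in I^+_\ms$. This remains true when $\delta$ is multiplied by a ratio. Since $G_\ms/H$ is finite, we may take $\delta\in H$. By (V2), $\delta b$ is the first coordinate of a pair in the span of $\Sigma$. So $\bar b\in a\bar I^+_\mt$. The reverse inclusion is symmetric. \qed

\subsection{The fibres of the map $u\mapsto\bar u$}

Fix one regular admissible IFS, and write $1-P=fg$. Let $A^0$ be the image of $\Z[\Gamma]$ in $A$. This ring is generated by the ratios, so it is Noetherian. By Lemma~\ref{l:Phi}, a monomial lies in $\Gamma$ if and only if it is $\le n$ for some integer $n$.

If $Y\subset G$ and $Y\Gamma=Y$, then for every polynomial $h$,
\begin{equation}\label{eq:divide}
fh\in\Z[Y]\quad\Longrightarrow\quad h\in\Z[Y].
\end{equation}
Indeed, the monomial of $h$ of least height outside $Y$ would survive in $fh$. In particular $g\in\Z[\Gamma]$.

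Differentiate $1-P=fg$ along the curve $\chi_t$ at a point $\chi\in Z$. The left side has derivative $\sum\chi(r_i)\ell(r_i)\ge\min\ell(r_i)$. The derivative of $f$ is bounded on $Z$, since $f\in\Z[\Gamma]$. So $\inf_Z|\bar g|>0$. By Lemma~\ref{l:pos}(a), there are an integer multiple $\kappa$ of $g^2$ and an integer $n_0$ such that
\begin{equation}\label{eq:kappa}
1\le\kappa\le n_0,\qquad\text{and}\qquad\kappa u=0\ \text{ whenever }\bar u=0.
\end{equation}

Put $D=\{u\in I\cap A^0\colon\bar u=0\}$, an ideal of $A^0$. For $p=\sum\gamma_l\in\N[G]$, with monomials repeated according to multiplicity, and for $F\subset D$, write
\[p*F=\Bigl\{\sum\gamma_l\xi_l\colon\xi_l\in F\Bigr\}.\]
Thus $n*F$ is the $n$-fold sumset of $F$. Note that $p*F\subset\Phi_T(p)*F$.

\begin{lem}\label{l:fibre}
Let $u\in I^+$ be represented by $p\in\N[G]$. Then the elements of $I^+$ with the same function as $u$ are exactly those of $u+p*D$. Consequently, every decomposition of $\bar u$ in $\bar I^+$ lifts to a decomposition of $u$ in $I^+$.
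\end{lem}

\begin{proof}
We may assume $p=\sum\gamma_l\ne0$. By Lemma~\ref{l:pos}(a), $1+D\subset A^+$. So $u+p*D\subset I\cap A^+=I^+$.

Conversely, let $u'\in I^+$ with $\bar u'=\bar u$. Then $u'\le\kappa u'=\kappa u\le n_0u$, so $u'$ is represented by a polynomial supported on $\bigcup\gamma_l\Gamma$. By \eqref{eq:divide}, $\xi:=u'-u=\sum\gamma_l\xi_l$ with $\xi_l\in fA^0$. For a core $C$ with defect $\beta$,
\[\xi=\sum\gamma_l[C]\xi_l+\beta\xi.\]
Here $[C]\xi_l\in D$. By Lemma~\ref{l:core} we can choose $C$ so that $\gamma_1^{-1}\beta\xi\in A^0$, and then this element lies in $D$ too. Hence $\xi\in p*D$.

Finally, let $\bar u=\bar u_1+\bar u_2$, with $u_i\in I^+$ represented by $p_i$. Then $u-u_1-u_2\in p_1*D+p_2*D$, which gives the last claim.
\end{proof}

\begin{lem}\label{l:dissipate}
There is a finite set $F\subset D$ containing $0$ such that each $\xi\in D$ lies in $\Phi_T(1)*F$ for all large $T$.
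\end{lem}

\begin{proof}
By \eqref{eq:kappa}, $\kappa\equiv\sum_{|w|=m}k_wr_w$ for some $m$ and integers $k_w\ge1$. Put $k=\max k_w$. Let $\eta_1,\dots,\eta_q$ generate $D$, and let $F$ consist of the sums $\sum n_i\eta_i$ with integers $|n_i|\le k$.

For large $m'$, we can write $\xi=\sum_{|w|=m'}r_w\xi_w$, where each $\xi_w$ is an integer combination of the $\eta_i$. Since $\kappa D=0$,
\[n\eta_i=\sum_{|w|=m}r_w(n-\eps k_w)\eta_i\qquad\text{for }\eps\in\{-1,0,1\}.\]
Use $\eps=\operatorname{sign}n$ for the coefficients with $|n|>k$, and $\eps=0$ for the others. After finitely many rounds all coefficients are at most $k$ in absolute value. So $\xi\in P^{m''}*F$ for some $m''$, and further refinement preserves this.
\end{proof}

Systems and expansions in $\bar I^+$ are defined as in $I^+$. The next lemma lifts them with finitely many states.

\begin{lem}\label{l:lift}
Let $(b_s)$ be a system in $\bar I^+$. For each $s$ there is a finite set $\mathcal L_s\subset I^+$ of lifts of $b_s$ with the following property. If $u\in I^+$ and $\bar u=b_s$, then for all large $\tau$,
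\[u\in\sum_{\gamma\cdot s'}\gamma\mathcal L_{s'},\]
where the sum runs over the level-$\tau$ expansion of $1\cdot s$.
\end{lem}

\begin{proof}
Represent a lift of each $b_s$ in $I^+$ by $\tilde u_s\in\N[G]$. Fix $s$, and put $p_\tau=\sum\gamma\tilde u_{s'}$, summed over the level-$\tau$ expansion. Then $p_0=\tilde u_s$ and $\kappa p_\tau\equiv\kappa p_0$. By \eqref{eq:kappa} there is a constant $c$ such that
\begin{equation}\label{eq:compare}
p_\tau\le_{\tau+c}n_0p_0,\qquad p_0\le_{\tau+c}n_0p_\tau\qquad(\tau\ge0).
\end{equation}
Put $q_\tau=\Phi_{\tau+c}(p_0)$ and $\xi_\tau=p_0-p_\tau\in A$.

By Lemma~\ref{l:fibre}, there is a finite set $F_0\subset D$ containing $0$ such that $\xi_{\tau+1}-\xi_\tau\in p_\tau*F_0$ for all $\tau$. Enlarge the set $F$ of Lemma~\ref{l:dissipate} to contain $n_0*F_0$. By \eqref{eq:compare} and Lemma~\ref{l:Phi},
\[\xi_{\tau+1}-\xi_\tau\in q_\tau*F.\]
Apply Lemma~\ref{l:dissipate} to the finitely many elements of $2*F$. This gives an integer $L\ge1$ with $(2q_\tau)*F\subset q_{\tau+L}*F$ for all $\tau$.

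So in $L$ levels the accumulated error is halved, while $L$ new errors are added. By induction, $\xi_{jL}\in(2Lq_{jL})*F$ for all $j$. Therefore $\xi_\tau\in(3Lq_\tau)*F$ for all $\tau$.

By Lemmas~\ref{l:fibre} and~\ref{l:dissipate}, $u-p_0\in q_\tau*F$ for large $\tau$. The second inequality in \eqref{eq:compare} now gives
\[u-p_\tau\in\Phi_{\tau+c}(p_\tau)*F',\qquad F'=\bigl((3L+1)n_0\bigr)*F.\]
We have $\Phi_{\tau+c}(p_\tau)=\sum\gamma p'$, where $p'=\gamma^{-1}\Phi_{\tau+c}(\gamma\tilde u_{s'})$. The polynomials $p'$ range over a finite set, and $p'\equiv\tilde u_{s'}$. Let $\mathcal L_{s'}$ be the union of the sets $p'+p'*F'$. It lies in $I^+$ by Lemma~\ref{l:fibre}.
\end{proof}

\subsection{Sufficiency}

Let $\ms$ and $\mt$ be regular and satisfy (i) and (ii). Put
\[\mr=\{(u,v)\in I^+_\ms\times I^+_\mt\colon\bar u=a\bar v\}.\]
By (ii) and Lemma~\ref{l:fibre}, this is a Vaught relation. It remains to show that it is finitely generated.

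By Lemma~\ref{l:Z}(c), $\bar I^+_\ms$ is the $\N[H]$-span of finitely many nonzero functions $b_s$. Expressing the summands of $b_s=\sum_{|w|=m}r_wb_s$ in these generators, for large $m$, makes $(b_s)$ a system with monomials in $H$. The functions $b_s/a$ form a system in $\bar I^+_\mt$ with the same identities. Let $\mathcal L_s$ and $\mathcal L'_s$ be the finite sets that Lemma~\ref{l:lift} gives for these two systems.

By Lemma~\ref{l:fibre}, $\mr$ is spanned by the pairs $(u,v)$ with $\bar u=a\bar v=b_s$ for some $s$. Apply Lemma~\ref{l:lift} to both coordinates of such a pair, with the same large $\tau$. This writes $(u,v)$ as an $\N[H]$-combination of pairs from the finite set $\bigcup_s\mathcal L_s\times\mathcal L'_s\subset\mr$. Hence $\mr$ is finitely generated, and $E_\ms\simeq E_\mt$ by Theorem~\ref{t:main}. \qed

\end{document}
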